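\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm}
\def\C{\mathbb{C}}\def\Z{\mathbb{Z}}
\def\HH{\mathcal{H}}\def\LL{\mathcal{L}}\def\PP{\mathcal{P}}
\def\fa{\mathfrak{a}}\def\fb{\mathfrak{b}}\def\fc{\mathfrak{c}}\def\fd{\mathfrak{d}}
\def\fe{\mathfrak{e}}\def\ff{\mathfrak{f}}\def\fg{\mathfrak{g}}\def\fx{\mathfrak{x}}
\def\gl{\mathfrak{gl}}\def\sl{\mathfrak{sl}}\def\so{\mathfrak{so}}\def\sp{\mathfrak{sp}}
\def\la{\lambda}\def\ii{\mathrm{i}}\def\eb{\bar{e}}
\def\ad{\operatorname{ad}}\def\End{\operatorname{End}}\def\tr{\operatorname{tr}}
\newcommand{\sk}[1]{\langle #1\rangle}
\newtheorem{theointr}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{remark}[prop]{Remark}

\title{Infinitesimal Hecke algebras of arbitrary Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
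\maketitle

\noindent{\bf Abstract.}
Marin decomposed the Lie algebra generated by the reflections in the group algebra of a finite reflection group. We treat every group generated by finitely many involutions that has a sign character. The Lie algebra is as large as possible outside an infinitesimal neighbourhood of three families of representations: tensor products, exterior powers of reflection representations, and spin representations. We classify the Coxeter groups for which it has finite codimension among the commutators of skew elements, and we determine it exactly for a class of trees containing all the $E_n$. We deduce Zariski closures of Artin groups for every parameter that is not a root of unity.

\section{Introduction}

Let $W$ be a group generated by a finite set $S$ of involutions, with a character $\epsilon$ equal to $-1$ on $S$. Coxeter groups of finite rank and finite $2$-reflection groups are the main examples. The \emph{infinitesimal Hecke algebra} $\HH$ is the Lie subalgebra of $\C W$ generated by $S$. It contains the conjugates of $S$, and it lies in the Lie algebra $\LL$ spanned by the $w-\epsilon(w)w^{-1}$. The problem is to locate $\HH$ inside $\LL$.

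Marin solved it for the symmetric groups in \cite{Ma07} and for all finite $2$-reflection groups in \cite[Theorem 1]{Ma09}, using the Shephard--Todd classification, branching rules and computer calculations. Later work deals with pseudo-reflection groups \cite{Ma10}, with gradings \cite{Ma12}, and with images of Artin groups over finite fields \cite{BMM,Es}. In all these papers $W$ is finite.

We remove this assumption. The algebra $\C W$ is then no longer semisimple, $\HH$ need not be reductive, and irreducible representations may have infinite dimension.

\subsection{Structure of infinitesimal Hecke algebras}

Let $A$ be any $\C$-algebra generated by a family $S$ of $n\geq2$ elements with $s^2=1$, and endowed with an anti-automorphism $*$ such that $s^*=-s$. Let $\HH$ be the Lie algebra generated by $S$, and $\LL=\{a\mid a^*=-a\}$. A prime denotes the derived algebra. The \emph{conductor} $\ff$ is the largest $*$-stable ideal of $A$ such that
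$$[\LL,\LL\cap\ff]\subset\HH .$$
The quotient $\HH/[\LL,\LL\cap\ff]$ is a central extension of the image of $\HH$ in $A/\ff$. So $A/\ff$ carries everything that is special about $\HH$.

An irreducible $A$-module $V$ is \emph{decomposable} if $S$ splits into two nonempty parts $S_1,S_2$ that commute with each other on $V$. It is \emph{spinorial} if, for some finite-dimensional space $U$, one of the following holds.
\begin{itemize}
\item $V=\Lambda^jU$ with $0<j<\dim U$, and each $s$ acts as $\pm\Lambda^jr_s$ for a reflection $r_s$ of $U$.
\item $U$ is a nondegenerate quadratic space, $V$ is a spin or half-spin module, and each $s$ acts as $\ii\gamma_s\gamma'_s$ for an orthonormal pair $\gamma_s,\gamma'_s\in U$.
\end{itemize}
We call $V$ \emph{exceptional} if it is decomposable or spinorial. Let $\fe$ be the intersection of the annihilators of the spinorial modules and of the ideals $A[S_1,S_2]A$, over all splittings of $S$.

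\begin{theointr}\label{T1}\
\begin{enumerate}
\item Every irreducible $A/\ff$-module, of any dimension, is exceptional.
\item The image of $\fe$ in $A/\ff$ is locally nilpotent.
\item If the elements of $S$ are conjugate in the group they generate, then $A/\ff$ satisfies a polynomial identity and $\ff$ contains a power of $\fe$.
\item Conversely, if $A$ is the group algebra of a Coxeter group, then $\ff$ annihilates every exceptional module of finite dimension at least $5$.
\end{enumerate}
\end{theointr}

If $W$ is finite then $\fe$ is generated by idempotents, so $\fe\subset\ff$. Thus $\HH'$ is the direct sum of its image in the exceptional modules and of one factor $\sl(V_\rho)$ or $\mathfrak{osp}(V_\rho)$ for each non-exceptional $\rho$, taken up to $\rho\sim\rho^*\otimes\epsilon$. This is the main part of \cite[Theorem 1]{Ma09}, obtained here without a classification of groups or a computer. The special features of that theorem come from exceptional modules. The reflection ideal comes from exterior powers, the characters $\mathrm X(\rho)$ and the $\so_4$ of $F_4$ from decomposable modules, and the triality of $H_4$ from half-spin modules. For infinite $W$ the inclusion $\fe\subset\ff$ can fail (Remark \ref{E9}).

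The proof runs as follows. In \S2 we show that $A$ is spanned by products of at most $n$ elements of $\HH$. In \S3 a coloured polygon argument gives explicit elements of $\ff$, which force anticommutators to have at most two eigenvalues modulo $\ff$. In \S4 we identify the prime algebras with this property, and \S5 proves parts (1)--(3). Part (4) and the applications occupy \S6 and \S7. One technical lemma is postponed to \S8.

Several ideas come from Jordan theory. Corollary \ref{three} is an analogue of Cohn's theorem on reversible elements \cite{Co}, and $\ff$ plays the role of Zel'manov's tetrad-eating ideals \cite{MZ}. Lemma \ref{cube} is modelled on Skosyrskii's local nilpotency theorem \cite{ZSSS}. Gradings of skew elements by idempotents are used in \cite{AAJZ}, the two-eigenvalue classification was applied to braid groups in \cite{FLW}, and the adjunction of traces in \S5.2 is due to Razmyslov and Zubrilin \cite{KR}.

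\subsection{Applications}

\begin{theointr}\label{T2}
Let $W$ be an irreducible Coxeter group of rank $n$ with graph $\Gamma$, and $A=\C W$.
\begin{enumerate}
\item $\HH'=\LL'$ if and only if $n\leq3$.
\item For $n\geq4$, the space $\LL'/\HH'$ has finite dimension if and only if $\Gamma$ is a tree with finite labels, at most one label is $\geq5$, and deleting any edge with even label leaves two graphs of finite type.
\end{enumerate}
\end{theointr}

For instance the codimension is finite for every irreducible affine Weyl group except $\tilde A_m$, $m\geq3$.

For a Cartan matrix $C$, let $\gl_C$ be the Lie algebra with basis $E_{ab}$ $(a,b\in S)$ and bracket $[E_{ab},E_{cd}]=C_{bc}E_{ad}-C_{da}E_{cb}$.

\begin{theointr}\label{T3}
Let $\Gamma$ be a simply laced tree with $n\geq4$ vertices, in which no two leaves have a common neighbour. Let $I\subset\C W$ be the ideal generated by the central idempotents of the $2$-dimensional irreducible representations of the standard parabolic subgroups of type $A_3$. There is an exact sequence
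$$0\to[\LL,\LL\cap I]\to\HH\to\gl_C\to0,\qquad s\mapsto-E_{ss}.$$
If $\det C\neq0$ and $U$ is the geometric representation, then $\HH'$ is the set of elements of $\LL'$ that act on $\Lambda U$ as derivations.
\end{theointr}

Now let $B$ be the Artin group of a Coxeter group of finite rank, and let $A$ be its Hecke algebra, with relations $(T_s-q)(T_s+q^{-1})=0$. If $q^2\neq-1$, Theorem \ref{T1} applies to the involutions $(2T_s-q+q^{-1})/(q+q^{-1})$ and the anti-automorphism $T_s\mapsto-T_s^{-1}$.

\begin{theointr}\label{T4}
Assume that $q\in\C^\times$ is not a root of unity, and let $\rho$ be a finite-dimensional representation of $A$, not necessarily semisimple. The Zariski closure of $\rho(B)$ has Lie algebra $\rho(\HH)$. If no composition factor of $\rho$ is exceptional, the derived Lie algebra is $\rho(\LL')$.
\end{theointr}

\subsection{Generalizations}

We do not know whether $\ff$ always contains a power of $\fe$ when there are several classes of generators. We do not compute the image of $\HH$ in $A/\ff$ in general, and we do not reprove the list of exceptional modules of the finite reflection groups.

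\section{Infinitesimal Iwahori--Hecke algebras}

In \S\S2--4 the ground field $k$ is algebraically closed of characteristic $0$. The anti-automorphism is needed only in statements involving $\LL$, $\ff$ or $*$.

\subsection{Definitions and basic properties}

A \emph{Lie ideal} means an ideal $\fa$ of $\HH$. The subspace $A\fa=\fa A$ is then a two-sided ideal of $A$.

Given $s\in S$, put $e=(1+s)/2$ and $\eb=1-e$. The eigenspaces of $\frac12\ad s$ for $1,-1,0$ are
$$A_+=eA\eb,\qquad A_-=\eb Ae,\qquad A_0=eAe\oplus\eb A\eb .$$
Every $\ad s$-stable subspace $X$ splits accordingly as $X_+\oplus X_-\oplus X_0$. The Lie ideal generated by $s$ is $ks+\HH_++\HH_-+[\HH_+,\HH_-]$. We have $(\ad s)^3=4\ad s$, and conjugation by $s$ is $1-\frac12(\ad s)^2$.

Let $G$ be the group generated by the elements $\la e+\la^{-1}\eb$, for all $\la\in k^\times$ and $s\in S$. It normalizes $\HH$, and the Lie ideals are exactly the $G$-stable subspaces of $\HH$.

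Put $\sk y=y-y^*$, so that $[h,\sk y]=\sk{[h,y]}$ for $h\in\LL$. The identity
\begin{equation}\label{cyc}
[ab,y]=[a,by]+[b,ya]
\end{equation}
gives, for every $*$-stable ideal $I$,
$$[\LL,\LL\cap I]=\LL\cap[A,I]=[S,\LL\cap I].$$
Therefore $\ff$ is the set of $a$ such that $[s,\sk{bab'}]\in\HH$ for all $s\in S$ and $b,b'\in A$. In particular it commutes with extension of scalars. Since $(\ad s)^3=4\ad s$, we have $[\LL,\LL\cap\ff]\subset\HH'$.

Let $F_j$ be the span of the products of at most $j$ elements of $\HH$. It is stable under $\ad\HH$.

\begin{prop}\label{length}
We have $[\HH,A]\subset F_{n-1}$ and $A=F_n$.
\end{prop}
\begin{proof}
We use induction on $n$, the case $n=1$ being clear. We prove $[S,w]\subset F_{n-1}$ for every word $w$ in $S$, by induction on its length. If $w$ omits a letter, then $w\in F_{n-1}$. Otherwise, all cyclic rotations of $w$ are congruent modulo $F_{n-1}$, because $[s,v]\in F_{n-1}$ for shorter words $v$. Given $t\in S$, one of these rotations has the form $tv$, and $[t,tv]=\frac12[t,[t,v]]\in F_{n-1}$. This proves the first claim.

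It follows that $[h,h']u=[h,h'u]-h'[h,u]\in F_n$ for $h,h'\in\HH$ and $u\in A$. Modulo $F_n$, a product of $n+1$ elements of $\HH=kS+\HH'$ can be reordered. So it vanishes if one factor is in $\HH'$. It also vanishes if all factors are in $S$, since a letter is then repeated. Hence $F_{n+1}=F_n$.
\end{proof}

The space $F_2$ is spanned by $\HH$ and by $*$-symmetric elements, so $\LL\cap F_2=\HH$. This gives the following.

\begin{cor}\label{three}
If $n\leq2$ then $\HH=\LL$. If $n\leq3$ then $\HH'=\LL'$.
\end{cor}

\subsection{From Lie ideals to associative ideals}

Let $\fa$ be a Lie ideal and $s\in S$. Let $\fa^{(s)}\subset\fa$ be the Lie ideal generated by the two spaces $T_\pm=[[\fa_+,\fa_-],\fa_\pm]$. Let $\fa^\flat$ be the result of applying these operations for all $s\in S$, in some fixed order, and let $\fa^{\flat j}$ be the $j$-th iterate of $\flat$. These constructions commute with passing to a quotient of $A$.

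\begin{lemma}\label{absorb}
We have $\fa^{(s)}\subset\fa_++\fa_-+[\fa_+,\fa_-]$. The ideal $A\fa^{\flat n}$ is spanned by a subspace of $\fa+\fa^2+\dots+\fa^{n+1}$, where powers are associative.
\end{lemma}
\begin{proof}
The space $T_+$ is stable under $\HH_0$ and killed by $\HH_+$, so it generates the Lie ideal $T_++[\HH_-,T_+]+[\HH_-,[\HH_-,T_+]]$. The outer terms lie in $\fa_\pm$. For $b\in\HH_-$, $x,y\in\fa_+$ and $a\in\fa_-$,
$$[b,[[x,a],y]]=[[b,[x,a]],y]+[[x,a],[b,y]]\in[\fa_+,\fa_-].$$
The same holds for $T_-$, which proves the first claim.

As $sx=x$, $sa=-a$ and $s[x,a]=xa+ax$, we get $s\fa^\flat\subset\fa+\fa^2$ for all $s\in S$. The $h\in\HH$ with $h\fa^\flat\subset\fa+\fa^2$ form a Lie ideal, so $\HH\fa^\flat\subset\fa+\fa^2$. By induction $F_j\fa^{\flat j}\subset\fa+\dots+\fa^{j+1}$, and $F_n=A$.
\end{proof}

\section{Construction of elements of the conductor}

Fix $s\in S$. We call $c\in A$ \emph{admissible} if $c^*=c$, $cs=sc$ and $s\,k[c]\subset\HH$. We use two kinds of admissible elements.
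\begin{itemize}
\item $c=st+ts$, where $t$ is a $G$-conjugate of an element of $S$. This follows from Corollary \ref{three}, applied to the algebra generated by $s$ and $t$.
\item $c=xa+ax$, where $x\in\HH_+$ and $a\in\HH_-$. Indeed $(xa)^jx=2^{-j}(\ad[x,a])^jx\in\HH_+$ and $sc^{j+1}=[(xa)^jx,a]$.
\end{itemize}
Given $c$, we let polynomials in $\la_0,\dots,\la_m$ act on $m$-tuples by
$$\la_0^{i_0}\cdots\la_m^{i_m}\cdot(y_1,\dots,y_m)=c^{i_0}y_1c^{i_1}\cdots y_mc^{i_m}.$$
Put $\Delta=\Delta(\la_0,\la_1,\la_2)=(\la_0-\la_1)(\la_0-\la_2)(\la_1-\la_2)$, and
$$\PP=\{p\in A\mid\sk{c^ipc^j}\in\HH\text{ for all }i,j\geq0\}.$$
This is a $*$-stable $k[c]$-bimodule.

\begin{lemma}\label{rules}
Let $p,p'\in\PP$, $y\in\HH_+\cup\HH_-$ and $F\in k[\la_0,\la_1,\la_2]$. Then $y\in\PP$, and $\PP$ contains:
\begin{enumerate}
\item $(\la_0-\la_1)(\la_0-\la_2)F\cdot(p,y)$ and $(\la_2-\la_0)(\la_2-\la_1)F\cdot(y,p)$;
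\item $\Delta F\cdot(p,p')$;
\item $(\la_0-\la_1)(\la_1-\la_2)F\cdot(p,p')$, if $(p,p')\in eA\times A\eb$ or $(p,p')\in\eb A\times Ae$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $[sc^i,y]=\pm(c^iy+yc^i)$, the spaces $\HH_\pm$ are stable under the power sums in two variables, hence under all symmetric polynomials. So $\sk{c^iyc^j}=c^iyc^j+c^jyc^i\in\HH$ and $y\in\PP$. In the rest, as $F$ is arbitrary, it is enough to show that $\sk{\,\cdot\,}$ maps the given elements into $\HH$.

Let $\Phi(\alpha,\beta,\gamma,\delta)$ be a polynomial. We let $\alpha,\beta$ act by left and right multiplication by $c$ on the first argument of a bracket, and $\gamma,\delta$ on the second.

(1) If $\Phi$ is symmetric in $\gamma,\delta$, applying it to $[\sk p,y]=\sk{py-yp}$ gives
$$\sk{\Phi(\la_0,\la_1,\la_1,\la_2)\cdot(p,y)-\Phi(\la_1,\la_2,\la_0,\la_1)\cdot(y,p)}\in\HH .$$
Take $\Phi=(\alpha-\gamma)(\alpha-\delta)\Phi_1(\alpha,\beta,\gamma+\delta)$. The second term vanishes, and $\Phi_1(\la_0,\la_1,\la_1+\la_2)$ is an arbitrary polynomial. The other half follows by applying $*$.

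(2) Apply $\Phi$ to
$$[\sk p,\sk{p'}]=\sk{pp'-pp'^*-p^*p'+p^*p'^*}.$$
In the four terms we have respectively $\beta=\gamma$, $\beta=\delta$, $\alpha=\gamma$ and $\alpha=\delta$. A multiple $\Phi$ of $(\beta-\delta)(\alpha-\gamma)(\alpha-\delta)$ kills the last three terms and yields an arbitrary multiple of $\Delta$ in the first.

(3) Here $p^*k[c]p'^*=0$, so the factor $\alpha-\delta$ is not needed.
\end{proof}

\begin{lemma}\label{polygon}
For each odd $m$ there is $N$ such that $\Delta(\la_i,\la_j,\la_l)^N\cdot(y_1,\dots,y_m)\in\PP$ for all admissible $c$, all $i,j,l$, and all $y_1,\dots,y_m\in\HH_+\cup\HH_-$.
\end{lemma}
\begin{proof}
Consider the ideal of the polynomials all of whose multiples send every such tuple into $\PP$, for every $c$. By the Nullstellensatz, it is enough to show that it does not vanish at a point $(\theta_0,\dots,\theta_m)$ taking at least three values. Call an interval $[i,l]$ \emph{good} if the corresponding ideal of $k[\la_i,\dots,\la_l]$, for the tuples $(y_{i+1},\dots,y_l)$, does not vanish at this point. By Lemma \ref{rules}, intervals of length $1$ are good and the following rules hold.
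\begin{itemize}
\item[(a)] If $[i,j]$ is good and $\theta_i\notin\{\theta_j,\theta_{j+1}\}$, then $[i,j+1]$ is good; likewise on the left.
\item[(b)] If $[i,j]$ and $[j,l]$ are good and $\theta_i,\theta_j,\theta_l$ are distinct, then $[i,l]$ is good.
\item[(c)] If $l-i$ is odd, rule (b) only requires $\theta_j\notin\{\theta_i,\theta_l\}$.
\end{itemize}
By (a), an interval is good if one of its end values occurs in it only once.

We claim that $[i,l]$ is good if $\theta_i\neq\theta_l$ and at least three values occur in it. We use induction on its length. We may assume that both end values also occur in the interior, so that removing an end loses no value. If $\theta_{i+1}\neq\theta_l$, then $[i+1,l]$ is good and (a) applies. The case $\theta_{l-1}\neq\theta_i$ is symmetric. Otherwise $\theta_{i+1}=\theta_l$ and $\theta_{l-1}=\theta_i$. Choose $j$ carrying a third value. Then $[i,j]$ and $[j,l]$ each contain three values, so they are good, and (b) applies.

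This settles the case $\theta_0\neq\theta_m$. If $\theta_0=\theta_m$, let $j$ be the first index with $\theta_j\neq\theta_0$. Then $[0,j]$ is good because $\theta_j$ occurs in it once, and $[j,m]$ is good by the claim. We conclude by (c).
\end{proof}

\begin{prop}\label{eater}
Let $I$ be an ideal of $A$ contained in the span of $e$, $\eb$ and the words of length at most $\ell$ in $\HH_+\cup\HH_-$. There is $N$ such that
$$I^2\,\bigl(\Delta^N\cdot(v,v')\bigr)\,I\subset\ff$$
for all admissible $c$ and all $v,v'\in I$.
\end{prop}
\begin{proof}
Take $N$ valid in Lemma \ref{polygon} for all odd $m\leq4\ell$. Let $J$ be the ideal spanned by the $I(\Delta^N\cdot(v,v'))I$, for the given $c$. Expand its elements in words. The terms in which $v$ or $v'$ is replaced by $e$ or $\eb$ vanish, and the components in $A_\pm$ come from words of odd length. Hence $J_\pm\subset\PP$, and $[s,\sk J]\subset\HH$.

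The $h\in\HH$ such that $[h,\sk J]\subset\HH$ form a Lie ideal, which therefore contains $\HH_\pm$. By \eqref{cyc}, the $b\in A$ such that $\sk{[b,J]}\subset\HH$ form a subalgebra, which therefore contains $I$. Finally $[a,uy]=[au,y]+[ya,u]$, so $[A,IJ]\subset[I,J]$. Thus $IJ\subset\ff$.
\end{proof}

\section{Prime quotients}

In this section $R$ is a prime algebra without nonzero locally nilpotent ideals, generated by a family $S$ of $n\geq2$ involutions. We assume that $S$ does not split into two commuting parts, and we write $\HH$ for the Lie algebra it generates in $R$.

We use two results on Lie algebras of characteristic $0$. A Lie algebra generated by finitely many elements $z$ with $(\ad z)^2=0$ is nilpotent (\cite{ZK}, see \cite[Lemma 4.2]{CSUW}). A Lie algebra $\fg$ generated by finitely many \emph{extremal} elements, that is elements $x$ with $[x,[x,\fg]]\subset kx$, has finite dimension \cite[Theorem 4.1]{CSUW}.

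\subsection{Lie ideals}

\begin{lemma}\label{prime}\
\begin{enumerate}
\item Two noncentral Lie ideals never commute. If $\fa$ is noncentral, so is $\fa^\flat$.
\item If $s\in S$, $z\in\HH_+$ and $z\HH_-z=0$, then $z=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $[s,\fa]\neq0$, then $[s,\fa^{(s)}]\neq0$ by Lemma \ref{cube} below. Suppose that $\fa$ and $\fb$ commute and that neither commutes with $s$. For $x\in\fa_\pm$ and $a\in\fb_\mp$, the equality $xa=ax$ forces $xa=0$. By Lemma \ref{absorb} we get $\fa^{(s)}\fb^{(s)}=0$, which contradicts primeness.

Now let $[s,\fa]\neq0$ and $[s,t]\neq0$, and take for $\fb$ the Lie ideal generated by $t$. Then $[\fa,\fb]\neq0$, so $[\fa,t]\neq0$. Since $S$ does not split, a noncentral Lie ideal commutes with no element of $S$. Both claims follow.

(2) The set $\Sigma=\{z\in\HH\mid z^2=0,\ z\HH z=0\}$ contains our element, and it is $G$-stable. So it spans a Lie ideal $\fa$, which is noncentral if $z\neq0$. For $z,z'\in\Sigma$ and $h\in\HH$ we have $zz'hzz'=z[z',h]zz'+zhz'zz'=0$, and it follows that $[z,z']\in\Sigma$.

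By \cite{ZK}, a finite subset of $\Sigma$ generates a finite-dimensional nilpotent Lie algebra, which is spanned by elements of square zero. By the Poincar\'e--Birkhoff--Witt theorem and Lie's theorem, it generates a nilpotent associative algebra. By Lemma \ref{absorb} and (1), $R\fa^{\flat n}$ is then a nonzero locally nilpotent ideal, a contradiction.
\end{proof}

\subsection{Finite dimension}

\begin{prop}\label{finite}
Assume that, for every $s\in S$, the elements $xa+ax$ with $x\in\HH_+$ and $a\in\HH_-$ are algebraic of degree at most $d$. Then $R\simeq\End(V)$ with $\dim V<\infty$.
\end{prop}
\begin{proof}
The extremal elements of $\HH$ span a Lie ideal $\fx$. Fix $s$. We show that $\HH_+\subset\fx$.

\emph{Step 1. For $0\neq x\in\HH_+$, some $xa$ with $a\in\HH_-$ is not nilpotent.} Otherwise there is a least $m\geq1$ such that $(xa)^mx=0$ for all $a$. Choose $a$ with $z=(xa)^{m-1}x\neq0$. Linearization gives
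$$\sum_{i=0}^{m-1}(xa)^ixb\,(xa)^{m-1-i}x=0\qquad(b\in\HH_-).$$
Multiplying on the left by $(xa)^{m-1}$ gives $zbz=0$, contrary to Lemma \ref{prime}.

\emph{Step 2.} Call $(x,a)\in\HH_+\times\HH_-$ an \emph{idempotent pair} if $x\neq0$, $xax=x$ and $axa=a$. Its \emph{support} is the idempotent $xa+ax$. For any $(y,b)\in\HH_+\times\HH_-$, the element $c=yb+by$ commutes with $y$ and $b$. Each nonzero eigenvalue of $c$, with spectral idempotent $\pi$, gives an idempotent pair $(\pi y,c^{-1}\pi b)$ with support $\pi$.

If $(x_i,a_i)$, $1\leq i\leq r$, are idempotent pairs with orthogonal supports, then the pair $(\sum ix_i,\sum a_i)$ shows that $r\leq d$. Choose such a family with $r$ maximal.

\emph{Step 3. Each $x_i$ is extremal.} Drop the index, and put $f=xa$, $f'=ax$, $Y=x\HH_-x=\HH_+\cap fRf'$ and $Y'=a\HH_+a$. Let $y\in Y$ and $b\in Y'$. By maximality of $r$, the element $yb\in fRf$ has at most one nonzero eigenvalue. So $(\ad yb)^{2d}=0$ on $fRf$ whenever $yb$ is invertible there. The product
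$$(y+\la x)(b+\la a)=(ya+\la f)(xb+\la f)$$
is invertible for almost all $\la$, so the identity $(\ad yb)^{2d}=0$ holds for all $y,b$. Since $fRf$ is prime, $yb$ always has a single eigenvalue.

Subtract from $y$ a multiple of $x$ so that $ya$ is nilpotent. If now $y\neq0$, Step 1 gives $b$ with $yb$ not nilpotent, and we may replace $b$ by $f'bf\in Y'$. Then $yb=(ya)(xb)$ is invertible in $fRf$, which is absurd. Hence $Y=kx$, and $x$ is extremal.

\emph{Step 4.} We get $h=\sum[x_i,a_i]\in\fx$. The operator $\ad h$ is diagonalizable. Suppose that it kills some nonzero $y\in\HH_+$. Take $b$ as in Step 1 and replace it by its component in $\ker\ad h$. Then $yb$ is still not nilpotent, and Step 2 gives an idempotent pair whose support is orthogonal to all the others. This is impossible, so $\HH_+=[h,\HH_+]\subset\fx$.

By symmetry $\HH_-\subset\fx$, so $\HH'=\sum_s[s,\HH]\subset\fx$. The Lie algebra $\HH'$ is generated by the ordered monomials $(\ad s_1)^{i_1}\cdots(\ad s_n)^{i_n}[s,t]$, in which we may take all $i_j\leq2$. So it lies in a Lie algebra generated by finitely many extremal elements, and has finite dimension. Then $R=F_n$ is a finite-dimensional prime algebra.
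\end{proof}

\subsection{Spinorial modules}

\begin{prop}\label{spin}
Let $V$ be a finite-dimensional irreducible module that is not decomposable. Then $V$ is spinorial if and only if $st+ts$ has at most two eigenvalues whenever $s,t$ are $G$-conjugates of elements of $S$. In that case $U$ can be chosen so that $\HH'$ acts as $\sl(U)$ or $\so(U)$.
\end{prop}
\begin{proof}
In a Clifford algebra, the anticommutator of two decomposable bivectors is a scalar plus a decomposable $4$-vector, and the latter has scalar square. This proves that the condition is necessary, using $U\oplus U^*$ for exterior powers.

Conversely, the image $\fg$ of $\HH'$ acts irreducibly, and it is simple by Lemma \ref{prime}. Each $s$ is a scalar plus a semisimple element of $\fg$ with two eigenvalues. By \cite[\S3]{Se} or \cite[1.3.9]{De}, one of the following holds.
\begin{itemize}
\item $\fg=\sl(V)$.
\item $\fg=\sp(V)$ or $\so(V)$, and the eigenspaces of each $s$ are Lagrangian.
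\item $\fg=\sl(U)$, $V=\Lambda^jU$, and each $s$ is induced up to sign by a reflection.
\item $\fg=\so(U)$, $V$ is a spin or half-spin module, and each $s$ has rank $2$ on $U$.
\end{itemize}
The last two cases are spinorial. In the first two, $G$ acts as the connected group with Lie algebra $\HH$. So $s+x$ and $s+a$ are $G$-conjugates of $s$ for $x\in\HH_+$, $a\in\HH_-$, and their anticommutator is $2+xa+ax$.

Let $p\leq p'$ be the dimensions of the eigenspaces of $s$. For $\sl(V)$, a generic $xa+ax$ has $p$ nonzero eigenvalues, and also the eigenvalue $0$ if $p<p'$. So $p=1$ or $p=p'=2$. For $\sp_{2p}$ it has $p$ eigenvalues, and for $\so_{2p}$ it has $\lceil p/2\rceil$. Besides reflections, we are left with $\sl_4$, $\sp_4$, $\so_6$ and $\so_8$. These are spinorial through $\sl_4\simeq\so_6$, $\sp_4\simeq\so_5$ and triality, provided that all elements of $S$ have the same type.

Two types occur in $\sl_4$ ($p=1$ or $2$) and in $\so_8$ (the two families of Lagrangians). If $s$ and $t$ have different types, some eigenspace of $s$ meets both eigenspaces of every conjugate $t'$ of $t$. Thus $st'+t's$ has the eigenvalues $2$ and $-2$, and no others. Its trace is then constant on the connected orbit of $t$. This means $\tr(s[\fg,t'])=0$ for all $t'$, hence $\tr(s\fg)=0$, which is false.
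\end{proof}

\section{Proof of the structure theorem}

\subsection{Parts (1) and (2)}

Let $R$ be a prime quotient of $A/\ff$ without nonzero locally nilpotent ideals, in which $S$ does not split. Let $Z$ be its extended centroid, $K$ an algebraic closure of $Z$, and $R_K=RZ\otimes_ZK$. By \cite{EMO}, $R_K$ is prime and centrally closed over $K$, and each of its nonzero ideals meets $R$. So it has no nonzero locally nilpotent ideal. It is a quotient of $A\otimes K$ in which the conductor vanishes. We now work over $K$.

Fix $s$, and let $\fa=\HH_++\HH_-+[\HH_+,\HH_-]$. By Lemma \ref{absorb}, Proposition \ref{eater} applies to $I=A\fa^{\flat n}$. By Lemma \ref{prime}, the image of $I$ in $R_K$ is nonzero. By primeness, $\Delta^N\cdot(v,v')=0$ in $R_K$ for all $v,v'\in I$ and all admissible $c$.

Martindale's lemma \cite[\S2.3]{BeMM} says that, in a centrally closed prime algebra, $\sum a_ivb_i=0$ for all $v$ in a nonzero ideal implies $\sum a_i\otimes b_i=0$. Applying it twice gives $\Delta^N=0$ in $K[c]^{\otimes3}$. So $c$ is algebraic with at most two eigenvalues. Each is a root of multiplicity at most $2N$ of its minimal polynomial, because $\Delta^N$ is translation invariant and has degree $2N$ in each variable. By Propositions \ref{finite} and \ref{spin},
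\begin{equation}\label{key}
R_K=\End_K(V)\text{ for a spinorial module }V\text{ over }K.
\end{equation}

An irreducible $A$-module has endomorphism ring $\C$, because $A$ has countable dimension. The corresponding primitive quotient is therefore centrally closed over $\C$, and it has no nonzero nil ideal. So \eqref{key} proves (1).

The data of a spinorial module over $K$ are defined over a finitely generated $\C$-subalgebra of $K$. On a dense open set they specialize to irreducible spinorial modules over $\C$. Hence $\fe$ vanishes in \eqref{key}. It also vanishes in every quotient in which $S$ splits. The largest locally nilpotent ideal of a ring is the intersection of the prime ideals whose quotients have no nonzero locally nilpotent ideal. This proves (2).

\subsection{Part (3)}

The assumption implies that $\HH$ is the Lie ideal generated by a single $s\in S$. So $\HH$ is generated as a Lie algebra by $s$ and finitely many $x_i\in\HH_+$, $a_j\in\HH_-$. The radical of a finitely generated PI-algebra is nilpotent (Razmyslov--Kemer--Braun, see \cite{KR}). In view of (2), it is enough to prove that $A/\ff$ is PI.

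We may replace $A$ by the algebra with generators $s,x_i,a_j$ and relations
$$s^2=1,\qquad sx_i=x_i=-x_is,\qquad sa_j=-a_j=-a_js,$$
where $*$ changes the sign of each generator. Indeed its conductor maps into the original one. It is generated by the involutions $s$, $s+x_i$, $s+a_j$. It is graded by $\deg x_i=\deg a_j=1$, and $\ff$ is homogeneous. By Proposition \ref{length}, we can take $I=A$ in Proposition \ref{eater}. So $\bar A=A/\ff$ satisfies $\Delta^N\cdot(v,v')=0$ for all $v,v'$ and all admissible $c$. Put $m=3N+1$.

\emph{Step 1.} Divide $\bar A$ by all $c^m$, where $c=xa+ax$ with $x\in\HH_+$ and $a\in\HH_-$ homogeneous. Consider a prime quotient of the result, without nonzero locally nilpotent ideals. If the involutions split in it, then all $x_i,a_j$ vanish. Otherwise \eqref{key} holds, and $\tr(xa)=0$ for all $x\in\HH_+$, $a\in\HH_-$. This is impossible, as the trace form of the simple Lie algebra $\HH'$ is nondegenerate.

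So the ideal of elements of positive degree is locally nilpotent, hence nilpotent. It follows that $\bar A/(c_1^m,\dots,c_r^m)$ has finite dimension for finitely many of these elements $c_i$.

\emph{Step 2.} For an algebra $D$ and $c\in D$, put
$$\chi(\la)=\la^m+t_1\la^{m-1}+\dots+t_m,\qquad D^c=D[t_1,\dots,t_m]/(\chi(c)),$$
with central variables $t_j$. Apply this to $\bar A$ successively for $c_1,\dots,c_r$, giving $t_j$ the degree $j\deg c_i$. By Step 1 and the graded Nakayama lemma, the result is a finite module over a polynomial ring, hence PI. The identities $\Delta^N\cdot(v,v')=0$ persist at each stage. So it remains to show that they force the kernel $\mathfrak k$ of $D\to D^c$ to be nilpotent.

\emph{Step 3.} Let $\Delta_j$ be the Vandermonde determinant in $j$ variables, and $D_j$ the ideal generated by the $\Delta_j\cdot(v_1,\dots,v_{j-1})$. Thus $D_1=D$.

The Vandermonde determinant in $\la_1,\dots,\la_{N+1}$ lies in the ideal generated by the $(\la_i-\la_1)^N$. The Vandermonde determinant in $2N+1$ further variables $\la_l$ lies, for each $i$, in the ideal generated by the $(\la_l-\la_1)^N(\la_l-\la_i)^N$. Both facts follow by replacing the last row. Hence $\Delta_{m+1}$ lies in the ideal generated by the $\Delta(\la_1,\la_i,\la_l)^N$, and $D_{m+1}=0$.

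Fix $j\leq m$ and $v_0,\dots,v_j\in D$. Define polynomials $\tau_i$ in $\la_1,\dots,\la_j$ by $\la^m+\sum\tau_i\la^{m-i}=\la^{m-j}\prod_{p\leq j}(\la-\la_p)$. Consider the linear map
$$D[t]\to D,\qquad u\,F(t)\mapsto u\,v_0\,\bigl(F(\tau)\Delta_j\cdot(v_1,\dots,v_{j-1})\bigr)\,v_j .$$
It sends the ideal $(\chi(c))$ into $D_{j+1}$, because $\Delta_j\prod_p(\la_0-\la_p)=\pm\Delta_{j+1}$. Therefore $\mathfrak kD_j\subset D_{j+1}$, and $\mathfrak k^m=0$. \qed

\section{Coxeter groups}

In this section $W$ is a Coxeter group and $A=\C W$. For a finite-dimensional module $M$, let $M^\dagger$ be its dual, with $A$ acting through $*$. The annihilator of $M\oplus M^\dagger$ is $*$-stable, and $\LL$ maps onto the skew elements of the corresponding quotient.

\subsection{Exceptional modules}

\begin{lemma}\label{symbol}
Assume that $W$ acts on $M=\Lambda U$ by $s\mapsto\pm\Lambda r_s$ with $\dim U\geq4$, or on a Clifford module $M$ by $s\mapsto\ii\gamma_s\gamma'_s$ with $\dim U\geq7$. Assume that $U$ is irreducible under $\HH$. Then $\HH'$ acts as $\sl(U)$, respectively $\so(U)$. Moreover, the image of $[\HH',\LL]$ in $\End(M)$ is not contained in that of $\HH$.
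\end{lemma}
\begin{proof}
An extreme eigenspace of $s$ on $U$ is a line, and this line generates $U$. The same holds for $U^*$. By the Poincar\'e--Birkhoff--Witt theorem, $\HH_\pm$ therefore maps onto $\sl(U)_\pm$ or $\so(U)_\pm$. These generate the whole simple Lie algebra.

Filter the Clifford algebra of $U\oplus U^*$, respectively $U$, by degree. Then $\HH$ acts in degree at most $2$. Symmetrized products of three elements of $\HH'$ lie in $\LL$. Under the assumption on $\dim U$, their symbols of degree $6$ include a nonzero vector of nonzero weight.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(4)]
Let $V$ be exceptional with $5\leq\dim V<\infty$, and suppose that $\ff V\neq0$. For any finite-dimensional semisimple module and any $y\in\LL$, some $y'\in\LL\cap\ff$ acts as $y$ on the constituents not killed by $\ff$, and as $0$ on the others.

Suppose first that $V=V_1\otimes V_2$, with $S_i$ acting on $V_i$ and $\dim V_1\geq3$. Move to $S_2$ the generators that act by scalars. No odd edge then joins $S_1$ to $S_2$, so changing the signs of $S_2$ gives a module $V_1\otimes V_2'$. On $M=V_1\otimes(V_2\oplus V_2')$, each element of $\HH$ has the form $X\otimes1+1\otimes Y$.

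There is $h$ in the Lie algebra generated by $S_1$ such that $h^2$ is not scalar on $V_1$. Otherwise $V_1$ would have at most two weights, and $\dim V_1\leq2$. Choose $s\in S_1$ with $[s,h^2]\neq0$ on $V_1$, choose $t\in S_2$, and put $y=h^2t+th^2$. Then $[s,y']\in\HH$ acts on $M$ as $2[s,h^2]\otimes(t\oplus-t)$ or $2[s,h^2]\otimes(t\oplus0)$. Both tensor factors are non-scalar, a contradiction.

Suppose now that $V$ is not decomposable, and take $U$ as in Proposition \ref{spin}. The Coxeter relations hold on the whole module $M$ of Lemma \ref{symbol}. Indeed, $(r_sr_t)^{m_{st}}$ is a scalar with a fixed vector. In the spin case, $(st)^{m_{st}}$ is central in $\mathrm{Spin}(U)$ and involves at most four vectors, so it is a scalar. The image of $[\LL,\LL\cap\ff]$ in $\End(M)$ is an ideal of the image of $\LL$, and it lies in the simple image of $\HH'$. By Lemma \ref{symbol} it is zero. But it contains the $[s,t']$ for $s,t\in S$, which act on $V$ as $[s,t]$. This is a contradiction.
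\end{proof}

\subsection{Proof of Theorem \ref{T2}(1)}

One direction is Corollary \ref{three}. Let $\hat U$ be a realization of the Cartan matrix $C_{st}=-2\cos(\pi/m_{st})$, with linearly independent roots $\alpha_s$ and linearly independent coroots $\alpha_s^\vee$. On $\Lambda\hat U$, $s$ acts as the Clifford element $1-\alpha_s\alpha_s^\vee$. If $n\geq4$, choose distinct $s,t,u,v$ with $v$ adjacent to $s$. The element $stu+uts\in\LL$ has symbol proportional to $\alpha_s\wedge\alpha_t\wedge\alpha_u\wedge\alpha_s^\vee\wedge\alpha_t^\vee\wedge\alpha_u^\vee$. Its bracket with $v$ has a nonzero symbol of degree $6$, in which $\alpha_v$ replaces $\alpha_s$ in one term. So this bracket is not in $\HH$. \qed

\subsection{Proof of Theorem \ref{T2}(2)}

We shall use the following computation. Let two orthonormal pairs in a Euclidean space have mutual Gram block $\mathrm{diag}(\cos\alpha,\cos\beta)$, and let $s,t$ be the corresponding Clifford involutions. Then $st$ is a product $(\cos\alpha+J\sin\alpha)(\cos\beta+J'\sin\beta)$, where $J,J'$ are commuting bivectors of square $-1$. So
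\begin{equation}\label{angles}
(st)^m=1\iff\alpha\pm\beta\in\tfrac{2\pi}m\Z .
\end{equation}

\emph{The conditions are sufficient.} We show that $\fe$ has finite codimension. It is then finitely generated as an algebra, so $A/\ff$ has finite dimension by Theorem \ref{T1}(2). Since $\LL'=[S,\LL]$, the result follows.

In $A/A[S_1,S_2]A$, the two ends of some edge commute. If its label is odd, they become equal, hence central, and the ends of all adjacent edges commute. So either all generators become equal, or the ends of an even edge commute. In both cases the quotient has finite dimension.

It remains to count the spinorial modules $V$ that are not decomposable. On such a module, adjacent generators do not commute. If two non-adjacent generators agree up to sign, they are leaves with a common neighbour, and we delete one of them.

For an exterior power, non-adjacent reflections are then orthogonal, and each edge allows finitely many values of $\tr(r_sr_t)$. On a tree these values determine the irreducible module $U$.

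For a spin module we may assume $\dim U\geq5$. Let $P_s$ be the plane spanned by $\gamma_s,\gamma'_s$. Non-adjacent planes are orthogonal. For an edge $\{s,t\}$, a finite dihedral group acts orthogonally on $U$. So $P_s$ and $P_t$ have \emph{principal} frames, with a nonzero diagonal Gram block satisfying \eqref{angles}. For a label $m\leq4$, \eqref{angles} leaves two possibilities. Either $\cos^2\alpha=\cos^2\beta$, and every frame of $P_s$ is principal. Or $P_s\cap P_t$ is a non-isotropic line $\ell$, and the frames adapted to $\ell$ are principal.

Choose principal frames for the edge with label $\geq5$, or for any edge if there is none, and move outwards. Suppose that we have treated $\{s,t\}$ and come to $\{t,u\}$. In the first case, the frame of $P_t$ is principal for $\{t,u\}$. In the second, $\ell=P_t\cap P_u$ is orthogonal to $P_s$. It is thus the kernel of the diagonal block of $\{s,t\}$, so again the frame of $P_t$ is principal for $\{t,u\}$. We obtain frames in which all Gram blocks are diagonal, with entries in a finite set. There are finitely many such Gram matrices, and each gives finitely many $V$.

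\emph{The conditions are necessary.} Suppose that infinitely many non-isomorphic $U$ of bounded dimension occur in Lemma \ref{symbol}. They give infinitely many kernels in $\HH'$, since a simple Lie algebra has finitely many modules of each dimension. For distinct kernels, the modules $M\oplus M^\dagger$ have no common constituent of dimension $>1$. So $\LL'$ maps onto any finite product of its images, and $\dim\LL'/\HH'=\infty$ by the lemma.

(a) Assume that $\Gamma$ has a cycle or a label $\infty$. Take generic nonzero entries $C_{st}$ on the edges, subject to $C_{st}C_{ts}=4\cos^2(\pi/m_{st})$ for the finite labels. This gives an irreducible reflection representation of dimension $\operatorname{rank}C$. Some principal minor of size $\geq4$ is nonzero: take one containing the cycle or the edge, and look at the monomial attached to it. The products of entries along cycles of any length are invariants of the module, and they take infinitely many values.

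(b) Assume that $\Gamma$ is a tree with finite labels, two of which are $\geq5$. Take $(\alpha,\beta)=(3\pi/m,\pi/m)$ on these two edges and $\alpha=\beta=\pi/m$ on the others, with orthogonal planes for non-adjacent vertices. Conjugate the block of the second special edge by a rotation. By \eqref{angles}, $W$ acts on the Clifford algebra of this Gram matrix.

In isotropic bases the ordinary blocks are scalar. The two special blocks are
$$\begin{pmatrix}u&w\\w&u\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}u'&w'z\\w'z^{-1}&u'\end{pmatrix},$$
where $z\in\C^\times$ is free and $u,w,u',w'\neq0$. Take the principal minor on the shortest path containing both edges, with one more vertex if this path has only three. Eliminating the two end vertices shows that the coefficient of $z$ in this minor is a nonzero multiple of $uwu'w'$. So for almost all $z$, the quotient $U$ by the radical has dimension at least $8$.

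A nonzero submodule of $U$ contains an isotropic line of some $P_s$. Since $u,w\neq0$, it then contains all of them, so $U$ is irreducible. Finally $z$ is, up to a constant, the trace on $U$ of a product of spectral projectors of generators. So we get infinitely many modules.

(c) Assume that deleting an even edge from a tree with finite labels leaves a component with infinite group $W_1$. Its rank is at least $3$. Map $W$ onto $W_1\times\{1,t\}$, sending all other generators to $t$. The image of $\HH'$ lies in $\C W_1$. The image of $\LL'$ contains $t[s,w^j+w^{-j}]$ for each generator $s$ of $W_1$, where $w\in W_1$ is an even element of infinite order. The group $W_1$ has no infinite cyclic normal subgroup; this is clear in affine type and follows from \cite{Cor} otherwise. So for each $j\geq1$ one of these elements is nonzero, and they span a space of infinite dimension. \qed

\subsection{Proof of Theorem \ref{T3}}

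The two $5$-dimensional representations of $\mathfrak S_5$ are not exceptional. By the eigenvalue criterion of Proposition \ref{spin}, they do not occur in the restriction of a spinorial module. Each $A_3$ in $\Gamma$ lies in an $A_4$, so the idempotents generating $I$ kill all spinorial modules. They also vanish in $A/A[S_1,S_2]A=\C[\Z/2\Z]$. By Theorem \ref{T1}(2) they lie in $\ff$. Hence $\mathcal N=[\LL,\LL\cap I]$ is contained in $\HH$.

On $\hat U$, put $E_{ab}=\alpha_a\otimes\alpha_b^\vee$, so that $s$ acts as $1-E_{ss}$. Subtracting the augmentation from this action gives a morphism $\varphi:\HH\to\gl_C$, which kills $\mathcal N$.

Let $J\subset S$ be a path or a subgraph of type $D_4$. Its Cartan matrix is invertible, and $\varphi(\HH_J)$ is the span of the $E_{ab}$ with $a,b\in J$, as in Lemma \ref{symbol}. We claim that $\HH_J\cap\ker\varphi\subset\mathcal N$.

The irreducible $W_J$-modules in which no $A_3$ has a $2$-dimensional constituent are the exterior powers of the reflection representation. In type $A$ these are the hooks. In type $D_4$, the remaining modules have dimension $2$, $3$ or $8$, and each has such a constituent. Let $x\in\HH_J\cap\ker\varphi$. Its augmentation is $-\frac12\tr\varphi(x)=0$, so $x$ is a sum of commutators in $\C W_J$. It kills the exterior powers, on which it acts by the derivation induced by $\varphi(x)$. As $\C W_J$ is semisimple, $x\in\LL\cap[A,I]=\mathcal N$.

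For $a,b\in S$, let $J$ be the path from $a$ to $b$. Let $X_{ab}\in\HH/\mathcal N$ be the unique element of the image of $\HH_J$ that maps to $E_{ab}$. We show that the span of the $X_{ab}$ is stable under $\ad c$ for each $c\in S$. This is clear if $J\cup\{c\}$ is a path or if $c$ commutes with $J$. Otherwise $c$ is adjacent to an interior vertex $v$ of $J$, with neighbours $v',v''$ on the sides of $a$ and $b$. The claim for the $D_4$ formed by $c,v,v',v''$ gives $[c,X_{v'v''}]=0$. Now $X_{ab}$ is obtained from $X_{v'v''}$, up to sign, by brackets with elements of $J\setminus\{v\}$, and these commute with $c$. So $[c,X_{ab}]=0$. Thus the $X_{ab}$ span $\HH/\mathcal N$, which proves the exact sequence.

Assume $\det C\neq0$, so that $\gl_C=\gl(U)$. The algebra $A/I$ has finite dimension by Proposition \ref{length}. It is a quotient of the enveloping algebra of $\gl(U)$ in which the rank one projector $E_{ss}/2$ becomes the idempotent $(1-s)/2$. Its modules therefore have all weights in $\{0,1\}^n$. So $A/I$ is semisimple and $I$ is the annihilator of $\Lambda U$.

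If $x\in\LL'$ acts on $\Lambda U$ as a derivation, then $x-h\in I\cap[A,A]$ for some $h\in\HH'$. The kernel of $I/[A,I]\to A/[A,A]$ is a quotient of $HH_1(A,A/I)$. The dual of this space is $\bigoplus_j\mathrm{Ext}^1_A(\Lambda^jU,\Lambda^jU)$, which vanishes because $I=I^2$. Hence $x-h\in\mathcal N$. \qed

\begin{remark}\label{E9}
For $\tilde E_8$ we have $\fe\not\subset\ff$. {\upshape Let $\delta$ be the null root, and lift $\delta\otimes\delta^\vee$ to $h\in\HH'$. This element of $\gl_C$ is central and is a sum of commutators. The spinorial modules kill $I$, so $h$ acts on them by zero, and $h\in\fe$. Take distinct $s,t,v$ with $v$ adjacent to $s$. Then $hst+tsh\in\LL\cap\fe$. As in \S6.2, its bracket with $v$ has a nonzero symbol of degree $6$ on $\Lambda\hat U$, so it is not in $\HH$.}
\end{remark}

\section{Closures inside Iwahori--Hecke algebras}

We prove Theorem \ref{T4}. In the notation of \S2.1, $T_s=qe-q^{-1}\eb$. Since $q$ is not a root of unity, the closure of the group generated by $\rho(T_s^4)$ is the image of the torus $\{\la e+\la^{-1}\eb\}$. Moreover $T_s$ is $\ii$ times an element of this torus. So the closure of $\rho(B)$ lies between $\rho(G)$ and $\langle\ii\rangle\rho(G)$. The group $\rho(G)$ is closed and connected, with Lie algebra $\rho(\HH)$ \cite[\S7]{Bo}.

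If no composition factor of $\rho$ is exceptional, then $\ff$ kills none of them, by Theorem \ref{T1}(1). Being $*$-stable, it kills no composition factor of $\rho^\dagger$ either. So it maps onto the image of $A$ in $\rho\oplus\rho^\dagger$. Therefore $\rho(\LL\cap\ff)=\rho(\LL)$, and $\rho(\LL')=\rho([\LL,\LL\cap\ff])\subset\rho(\HH')$. \qed

\section{A technical result on local nilpotency}

Here $A$ is any algebra generated by a finite family $S$ of involutions. The following lemma was used in \S4.1, and its proof depends only on \S2.1.

\begin{lemma}\label{cube}
Let $\fa$ be a Lie ideal and $s\in S$. If $[[\fa_+,\fa_-],\fa_++\fa_-]=0$, then $\fa_++\fa_-$ generates a locally nilpotent ideal of $A$.
\end{lemma}
\begin{proof}
Let $|h|$ be the least degree of an expression of $h\in\HH$ as a Lie polynomial in $S$. Let $\fg\subset\HH$ be a subalgebra. Call $z\in\fg$ \emph{$\fg$-thin} if, for each $\kappa$ and all large $m$, every product $h_1\cdots h_r$ of elements of $\fg$ vanishes when at least $m$ factors equal $z$ and $\sum|h_i|\leq\kappa m$. The following facts hold.

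(i) The $\fg$-thin elements form a subspace. Indeed, on expanding a product containing $m$ copies of $z+z'$, each term contains $m/2$ copies of $z$ or of $z'$.

(ii) If $\fg_1$ is an ideal of $\fg_2$ and all its elements are $\fg_1$-thin, then they are $\fg_2$-thin. To see this, mark $m$ copies of $z$ in a product and move all other factors to the right. Each resulting term begins with $z_1\cdots z_m$, where $z_i\in\fg_1$ and $\sum|z_i|\leq\kappa m$. At least half of the $z_i$ lie in the space $\{h\in\fg_1\mid|h|\leq2\kappa\}$, which has finite dimension $d$. Expand these in a basis. In each term some basis element occurs at least $m/2d$ times, and the total degree is at most $3\kappa m$. So all terms vanish for large $m$.

(iii) If $\fg$ is a Lie ideal, its $\fg$-thin elements form a Lie ideal. Indeed, conjugation by a generator of $G$ raises degrees by at most $2$.

(iv) An $\HH$-thin element generates a locally nilpotent ideal of $A$, by definition.

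Put $Z=[\fa_+,\fa_-]$ and $\fc=\fa_++Z+\fa_-$. Then $\fc$ is an ideal of $\fa$, and $Z$ is central in $\fc$. For $x\in\fa_+$ and $a\in\fa_-$ we have $xax=axa=0$, so $[x,a]^2=0$. The spaces $\fa_\pm+Z$ are thus abelian ideals of $\fc$ spanned by elements of square zero. By (i) and (ii), all elements of $\fc$ are $\fc$-thin.

Let $\fd\subset\fa$ be the Lie ideal generated by $\fc$. By (ii) the elements of $\fc$ are $\fd$-thin, and by (iii) so are all elements of $\fd$. By (ii) they are $\HH$-thin, and (iv) concludes the proof.
\end{proof}

\end{document}
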